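# A short proof of the instability of critical solitary waves of the generalized KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comech, Cuccagna and Pelinovsky proved that a solitary wave of the generalized Korteweg–de Vries equation is orbitally unstable when its speed lies on the boundary of the instability region. We prove this using the two conservation laws and one virial identity, with no dispersive estimates. The proof also removes their spectral assumption and their non-degeneracy assumption, weakens their condition on the momentum, and bounds the escape time.

## 1. Introduction

Let $f\in C^\infty(\mathbb R)$ satisfy $f(0)=f'(0)=0$, and let $F(s)=\int_0^s f$. The equation

$$u_t=\partial_x\big(-u_{xx}+f(u)\big),\qquad x\in\mathbb R, \tag{1}$$

conserves the energy and the momentum

$$E(u)=\int\Big(\tfrac12u_x^2+F(u)\Big)dx,\qquad N(u)=\tfrac12\int u^2\,dx .$$

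As in [4, Assumption 1], we suppose that there is a smooth family of solitary waves $\phi_c(x-ct)$:

**(A)** For $c$ in an open set $\Sigma\subset(0,\infty)$, the function $\phi_c$ is a positive even solution of $-\phi_c''+c\phi_c+f(\phi_c)=0$. The map $c\mapsto\phi_c\in H^s(\mathbb R)$ is smooth for every $s$.

Put

$$n(c)=N(\phi_c),\qquad I(c)=\int\phi_c\,dx,\qquad L_c=-\partial_x^2+c+f'(\phi_c).$$

Bona, Souganidis and Strauss [2] proved that $\phi_c$ is orbitally stable if $n'(c)>0$ and unstable if $n'(c)<0$. We fix a *critical* speed $c_*\in\Sigma$, meaning that $n'(c_*)=0$, and write

$$\phi=\phi_{c_*},\qquad L=L_{c_*},\qquad \operatorname{dist}(u)=\inf_{s\in\mathbb R}\|u-\phi(\cdot-s)\|_{H^1}.$$

### Known results

The main theorem of Comech, Cuccagna and Pelinovsky [4] states that there is $\varepsilon>0$ such that solutions starting arbitrarily $H^1$-close to $\phi$ can reach $\operatorname{dist}(u(t))=\varepsilon$. Besides (A) and $n'(c_*)=0$, it assumes:

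- **(a)** for all small $\mu\ge0$, the operator $e^{\mu x}\partial_xLe^{-\mu x}$ has no nonzero $L^2$-eigenvalue;
- **(b)** $I'(c_*)\neq0$;
- **(c)** on one side of $c_*$, and near it, $n'$ is strictly negative and monotone.

Their 33-page paper analyses a Jordan block of $\partial_xL$ in exponentially weighted spaces. It then uses the semigroup estimates of Pego and Weinstein [15] to reduce the dynamics to a perturbed planar system. I know of no other proof of the theorem in this generality.

Lyapunov and virial functionals, as in [2, 6], have been used for several related problems.

- Ohta [14] and Maeda [11] treat degenerate bound states of abstract Hamiltonian systems. Their instability theorems need an invertible symplectic operator, which excludes $\partial_x$. They also exclude flat degeneracies such as $n'(c)=-e^{-1/|c-c_*|}$, which (c) allows.
- In the non-degenerate case, Lin [10] and Varholm, Wahlén and Walsh [16] handle a non-surjective symplectic operator by approximation.
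- Degenerate speeds have been treated for one-dimensional Schrödinger travelling waves [3], and for Boussinesq and BBM equations with power nonlinearities [9, 7, 13].
- For $f(u)=-u^5$, where $n$ is constant, Martel and Merle [12] proved instability using pointwise decay estimates for the linear flow. Farah, Holmer and Roudenko [5] replaced these estimates by a monotonicity formula.

### The result

Let $\chi$ be the positive ground state of $L$, normalized in $L^2$ (see §2).

**Theorem.** *Assume (A) and $n'(c_*)=0$. Suppose that for some $\sigma\in\{1,-1\}$ and $\eta>0$,*

$$n'(c)\le0\qquad\text{whenever}\quad 0\le\sigma(c-c_*)\le\eta .$$

*Then there are $\varepsilon,\delta_0,C>0$ such that, for every $\delta\in(0,\delta_0)$, the solution of (1) with $u(0)=\phi+\sigma\delta\chi$ satisfies*

$$\operatorname{dist}(u(t))=\varepsilon\qquad\text{for some } t\in(0,C\delta^{-3/2}].$$

*In particular, $\phi$ is orbitally unstable.*

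Condition (c) implies our hypothesis, so this contains the main theorem of [4]. Assumption (a) is not needed, and (b) always holds (Lemma 2). The theorem also gives the instability of the soliton for $f(u)=-u^5$.

The main contribution is the short proof. Its framework is classical: we modulate as in [12] and test the solution against a primitive of $\partial_c\phi_c$, as in [2, 11, 12]. Two choices make this enough.

1. **The initial data lie below the action of $\phi$.** The modulated speed can then never cross $c_*$. On the side where it stays, the single quantity $|N(u)-n(c)|$ dominates every error term.
2. **The primitive is normalized so that its limits at $\pm\infty$ do not depend on $c$.** This plays the role of the scaling factor in the functional of [12]. We then make the primitive square integrable by subtracting a slowly varying function that is independent of $c$. No control of the tails of the solution is required.

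## 2. Standard preliminaries

We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $\|\cdot\|$ for the $H^1$ norm, so that $\|v\|_{L^\infty}\le\|v\|$. The speed $c$ ranges over a small compact interval $J\subset\Sigma$ centred at $c_*$, of radius less than $\eta$. Constants $C$, including those implicit in $O(\cdot)$, depend only on $f$ and $J$. They never depend on $\varepsilon$, $\delta$ or $t$.

Let $S_c=E+cN$, $\psi_c=\partial_c\phi_c$ and $\psi=\psi_{c_*}$. The profile equation says that $S_c'(\phi_c)=0$. Differentiation gives

$$L_c\phi_c'=0,\qquad L_c\psi_c=-\phi_c,\qquad \langle\phi_c,\psi_c\rangle=n'(c),\qquad \frac{d}{dc}S_c(\phi_c)=n(c). \tag{2}$$

By Taylor's formula,

$$S_c(\phi_c+v)-S_c(\phi_c)=\tfrac12\langle L_cv,v\rangle+O(\|v\|^3)\qquad\text{for }\|v\|\le1. \tag{3}$$

**The Cauchy problem.** We use the following case of Kato's theorem [8]. If $f$ is also compactly supported and $u_0\in H^3$, then (1) has a unique solution $u\in C([0,\infty);H^3)\cap C^1([0,\infty);L^2)$ with $u(0)=u_0$, and it conserves $E$ and $N$. For general $f$, cut $f$ off outside $|s|\le\|\phi\|_{L^\infty}+2$. This gives such a solution of (1) for as long as $\operatorname{dist}(u(t))\le1$.

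**The spectrum of $L$.** We have $\phi'<0$ on $(0,\infty)$. Otherwise, by ODE uniqueness, $\phi$ would be symmetric about two points and hence periodic.

The essential spectrum of $L$ is $[c_*,\infty)$. By Sturm's oscillation theorem [1, Ch. 2], the eigenvalues below $c_*$ are simple and the $k$-th eigenfunction has exactly $k-1$ zeros. Since $\phi'$ has one zero, $0$ is the second eigenvalue. The first is $-\lambda<0$, with an eigenfunction $\chi>0$ in $H^\infty$, normalized by $\|\chi\|_{L^2}=1$.

Combining the spectral gap with $\langle Lv,v\rangle\ge\|v\|^2-C\|v\|_{L^2}^2$, we obtain $\kappa>0$ such that

$$\langle Lv,v\rangle\ge\kappa\|v\|^2\qquad\text{if}\quad\langle v,\phi'\rangle=\langle v,\chi\rangle=0. \tag{4}$$

**Modulation.** Let $h(c)=\langle\phi_c,\chi\rangle$. By (2),

$$h'(c_*)=\langle\psi,\chi\rangle=\lambda^{-1}\langle\phi,\chi\rangle>0,$$

so we may assume that $h'>0$ on $J$. Consider the equations

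$$\langle u,\phi'(\cdot-z)\rangle=0,\qquad h(c)=\langle u,\chi(\cdot-z)\rangle . \tag{5}$$

They hold at $(u,z,c)=(\phi,0,c_*)$, where the $z$-derivative of the first expression is $\|\phi'\|_{L^2}^2>0$. The implicit function theorem gives a locally unique solution $(z(u),c(u))$, smooth in $u\in L^2$ near $\phi$.

Extend this solution to all $u$ with small $\operatorname{dist}(u)$ by setting $z(u(\cdot-s))=z(u)+s$ and $c(u(\cdot-s))=c(u)$. This is consistent by local uniqueness, since $u$ and $u(\cdot-s)$ can both be close to $\phi$ only when $s$ is small. As $\langle\phi_c,\phi'\rangle=0$ by parity, we obtain

$$u(\cdot+z)=\phi_c+v,\qquad \langle v,\phi'\rangle=\langle v,\chi\rangle=0,\qquad |c-c_*|+\|v\|\le C\operatorname{dist}(u). \tag{6}$$

## 3. The test function

**Lemma 1.** *There is $\mu>0$ such that $|\phi_c|+|\psi_c|+|\partial_c\psi_c|\le Ce^{-\mu|x|}$ for $c\in J$. In particular, $I\in C^2(J)$ and $I'(c)=\int\psi_c$.*

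*Proof.* Choose $\mu>0$ with $2\mu^2<\min J$. The three functions are even, are bounded uniformly in $c\in J$, and vanish at infinity. They satisfy

$$\Big(-\partial_x^2+c+\frac{f(\phi_c)}{\phi_c}\Big)\phi_c=0,\qquad L_c\psi_c=-\phi_c,\qquad L_c\,\partial_c\psi_c=-2\psi_c-f''(\phi_c)\psi_c^2 .$$

The set $\{\phi_c:c\in J\}$ is compact in $H^1$, so $\phi_c(x)\to0$ as $x\to\infty$, uniformly in $c$. Hence each equation has the form $-p''+Vp=q$, with $V\ge2\mu^2$ on a half-line $[\ell,\infty)$ that does not depend on $c$.

Suppose that $|p(\ell)|\le Ke^{-\mu\ell}$ and that $|q|\le K\mu^2e^{-\mu x}$ on this half-line. Then $y=Ke^{-\mu x}\pm p$ satisfies $-y''+Vy\ge0$, so it has no negative minimum there. Thus $|p|\le Ke^{-\mu x}$. Apply this to the three equations in turn. ∎

The next lemma serves only to remove assumption (b).

**Lemma 2.** $I'(c_*)<0$.

*Proof.* By (2), $(\psi'\phi'-\psi\phi'')'=\phi\phi'$. Integrating from infinity gives

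$$\psi'\phi'-\psi\phi''=\tfrac12\phi^2 .$$

Hence $\psi'<0$ at every positive zero of $\psi$, so there is at most one such zero. There is one, say $x_0$, because $\psi$ is even and $\langle\phi,\psi\rangle=n'(c_*)=0$. So on $(0,\infty)$ the function $\psi$ has the same sign as $\phi-\phi(x_0)$, and

$$0<\int\psi\,\big(\phi-\phi(x_0)\big)\,dx=-\phi(x_0)\,I'(c_*).\qquad∎$$

Shrink $J$ so that $I'<0$ on $J$. For $0<\delta\le1$, define the odd functions

$$Y_c(x)=\frac1{I'(c)}\int_0^x\psi_c(y)\,dy,\qquad Z_c(x)=Y_c(x)-Y_{c_*}(\delta x).$$

For $x\ge0$ we have $Y_c(x)=\frac12-I'(c)^{-1}\int_x^\infty\psi_c$. Lemma 1 therefore gives

$$|Z_c(x)|\le Ce^{-\mu\delta|x|},\qquad |\partial_cZ_c(x)|=|\partial_cY_c(x)|\le Ce^{-\mu|x|}.$$

It follows that $c\mapsto Z_c$ is $C^1$ with values in $L^2$, and that

$$\|Z_c\|_{L^2}\le C\delta^{-1/2},\qquad \|\partial_cZ_c\|_{L^2}\le C,\qquad \Big\|\partial_xZ_c-\frac{\psi_c}{I'(c)}\Big\|=\frac{\|\delta\,\psi(\delta\,\cdot)\|}{|I'(c_*)|}\le C\delta^{1/2}. \tag{7}$$

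The essential point is that the middle bound does not depend on $\delta$. Simply cutting off $\int_0^x\psi_c$ at $|x|\sim1/\delta$ would give a term of size $|I''(c)|\,\delta^{-1/2}$ there.

## 4. Proof of the theorem

We take $\varepsilon$ small, and then $\delta$ small enough that $u_0=\phi+\sigma\delta\chi$ has $\operatorname{dist}(u_0)<\varepsilon$. Suppose that

$$\operatorname{dist}(u(t))\le\varepsilon\qquad\text{for }0\le t\le T .$$

Since $\operatorname{dist}(u(t))$ is continuous, it suffices to prove that $T\le C\delta^{-3/2}$.

By (6), there are $C^1$ functions $z(t)$ and $c(t)$ on $[0,T]$ such that

$$w:=u(t,\cdot+z(t))=\phi_{c(t)}+v(t),\qquad |c-c_*|+\|v\|\le C\varepsilon ,$$

with $v$ orthogonal to $\phi'$ and $\chi$.

### Step 1. The conservation laws

For $c\in J$ define

$$G(c)=S_c(u_0)-S_c(\phi_c),\qquad M(c)=\sigma\big(N(u_0)-n(c)\big).$$

By (2), $G'=\sigma M$. For small $\delta$, formula (3) and the choice of $u_0$ give

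$$G(c_*)=-\tfrac12\lambda\delta^2+O(\delta^3)<0,\qquad M(c_*)=\delta\langle\phi,\chi\rangle+\tfrac12\sigma\delta^2\ge\delta/C. \tag{8}$$

Now use the conservation of $E$ and $N$, together with (3), (4) and $\langle(L_c-L)v,v\rangle=O(\varepsilon\|v\|^2)$. For small $\varepsilon$ and $c=c(t)$, we get

$$G(c)=S_c(\phi_c+v)-S_c(\phi_c)\ge\tfrac14\kappa\|v\|^2 . \tag{9}$$

Since $G(c_*)<0$, the speed $c(t)$ never equals $c_*$. At $t=0$, equations (5) give $z=0$ and $h(c)=h(c_*)+\sigma\delta$. As $h$ is increasing, we conclude that

$$\sigma\big(c(t)-c_*\big)>0\qquad\text{for all }t\in[0,T].$$

On this side of $c_*$ we have $n'\le0$. So $M$ does not decrease as $c$ moves away from $c_*$, and

$$M(c)=M(c_*)+|n(c)-n(c_*)| .$$

Using $G(c_*)<0$, $n'(c_*)=0$ and the constant sign of $n'$, we deduce that

$$G(c)\le\sigma\int_{c_*}^cM\le|c-c_*|\,M(c),\qquad n'(c)^2=2\int_{c_*}^c n'n''\le C\,|n(c)-n(c_*)| .$$

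From now on $c=c(t)$ and $M=M(c(t))$. Combining these estimates with (8) and (9), we have shown that

$$\delta\le CM,\qquad \|v\|^2\le C\varepsilon M,\qquad n'(c)^2\le CM. \tag{10}$$

### Step 2. The equation in the moving frame

By (1) and the profile equation,

$$w_t=g_x,\qquad g=L_cv+r+(\dot z-c)\,w,$$

where $r=f(\phi_c+v)-f(\phi_c)-f'(\phi_c)v$ satisfies $\|r\|_{L^2}\le C\|v\|^2$.

Differentiating $\langle w,\phi'\rangle=0$ in time gives $\langle g,\phi''\rangle=0$. Since $\langle w,\phi''\rangle=-\|\phi'\|_{L^2}^2+O(\varepsilon)$, this yields $|\dot z-c|\le C\|v\|$. Therefore

$$|\langle g,p\rangle|\le C\|v\|\,\|p\|\qquad\text{for all }p\in H^1. \tag{11}$$

Differentiating $h(c)=\langle w,\chi\rangle$ gives $h'(c)\,\dot c=-\langle g,\chi'\rangle$. Hence

$$|\dot c|\le C\|v\|. \tag{12}$$

Conservation of $N$ gives $\langle\phi_c,v\rangle=\sigma M-\frac12\|v\|_{L^2}^2$. So, by (2) and (10),

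$$\begin{aligned}\langle g,\psi_c\rangle&=-\langle\phi_c,v\rangle+(\dot z-c)\,n'(c)+O(\|v\|^2)\\&=-\sigma M+O\big(|n'(c)|\,\|v\|+\|v\|^2\big)\\&=-\sigma M+O(\sqrt\varepsilon\,M).\end{aligned} \tag{13}$$

### Step 3. The virial identity

Let $A(t)=\langle w,Z_c\rangle$. Both $Z_c$ and $\partial_cZ_c$ are odd, so they are orthogonal to $\phi_c$. By (7),

$$|A(t)|=|\langle v,Z_c\rangle|\le C\delta^{-1/2}. \tag{14}$$

The functions $w$ and $Z_{c(t)}$ are $C^1$ in $t$ with values in $L^2$, and $g$ and $Z_c$ belong to $H^1$. We may therefore differentiate and integrate by parts:

$$\begin{aligned}\dot A&=-\langle g,\partial_xZ_c\rangle+\dot c\,\langle v,\partial_cZ_c\rangle\\&=-\frac{\langle g,\psi_c\rangle}{I'(c)}+O\big(\delta^{1/2}\|v\|+\|v\|^2\big)&&\text{by (7), (11), (12)}\\&=\frac{\sigma M}{I'(c)}+O(\sqrt\varepsilon\,M)&&\text{by (10), (13).}\end{aligned}$$

Recall that $-C\le I'(c)<0$. If $\varepsilon$ is small enough, independently of $\delta$, it follows that

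$$-\sigma\dot A\ge M/C\ge\delta/C\qquad\text{on }[0,T].$$

Integrating and using (14), we get $\delta T\le C\delta^{-1/2}$. Thus $T\le C\delta^{-3/2}$, which proves the theorem. ∎
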